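\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Gr}{\operatorname{Gr}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Conj}[Thm]{Conjecture}
\numberwithin{equation}{section}
\title{Injective dimension of primitive factors of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that all primitive factors of the enveloping algebra of a complex simple Lie algebra $\g$ have finite injective dimension if and only if $\g$ has rank at most two or is $\slf_4$. We also classify the factors of finite injective dimension attached to the minimal nilpotent orbit and to Grassmannians.
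\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex semisimple Lie algebra and $U$ its enveloping algebra. A noetherian ring is called {\it Gorenstein} if it has finite injective dimension as a left and as a right module over itself. The central reductions $U_\lambda$ of $U$, which are its quotients by the minimal primitive ideals, are among the basic noncommutative examples. Indeed, the associated graded algebra of $U_\lambda$ is a complete intersection, and the injective dimension of $U_\lambda$ was computed by Levasseur, \cite{Le}. The global dimension is less well behaved: it is finite only for regular $\lambda$, see \cite{HS,JS}.

It is natural to ask whether the quotient $U/I$ by an arbitrary primitive ideal is Gorenstein. This is so whenever its associated graded algebra is Gorenstein. Yekutieli and Zhang showed that every $U/I$ has an Auslander dualizing complex, \cite{YZ1}, and the Gorenstein property for maximal $I$ follows from their work on simple rings, \cite{YZ2}. On the side of category $\OCat$, Mazorchuk and Stroppel, \cite{MS1}, attached a subcategory to every Kazhdan--Lusztig cell. These subcategories are close relatives of the ones used below, and they can have infinite global dimension, \cite[Proposition 16]{CM}. As the case of singular $U_\lambda$ shows, infinite global dimension does not decide the question. To our knowledge, no primitive factor of infinite injective dimension was known.

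We show that such factors exist and find all simple $\g$ for which they do: the only exceptions are the algebras of rank at most two and $\slf_4$. The first example in type A is the quotient of $U(\slf_5)$ by the annihilator of the simple module with highest weight $-\alpha_2$. We also decide the question for every primitive ideal whose associated variety is the closure of the minimal orbit, and for every quotient of the algebra of differential operators on a Grassmannian. For an arbitrary primitive ideal we obtain a criterion in terms of category $\OCat$, but not an explicit list.

The proofs have three ingredients. First, the finiteness of the injective dimension, a condition on all $U/I$-modules, can be tested on Harish-Chandra bimodules and hence in category $\OCat$. Second, the grading on $\OCat$ attaches to $I$ a Laurent polynomial that has to be palindromic if $U/I$ is Gorenstein. This is an analog of the symmetry of the Hilbert series of a commutative Gorenstein algebra, \cite{Sta}. Third, in the families above, whenever the polynomial is palindromic we can build the required resolution from wall-crossing functors.

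Section \ref{S:prelim} recalls what we need about bimodules, category $\OCat$ and primitive ideals, and ends with the statements of our results, in \ref{SS:main}. The proofs occupy Section \ref{S:proof}. In Section \ref{S:conj} we state two conjectures about general primitive ideals.

\section{Preliminaries}\label{S:prelim}
Fix a triangular decomposition of $\g$ with Cartan subalgebra $\h$. Let $\Lambda$ be the weight lattice and $G$ the simply connected group with Lie algebra $\g$. We write $\Delta(\lambda)$ for the Verma module with highest weight $\lambda-\rho$ and $L(\lambda)$ for its simple quotient, and set $U_\lambda=U/\Ann\Delta(\lambda)$. A weight is {\it dominant} if its value on no positive coroot is a negative integer. The letter $V$ stands for a finite dimensional $G$-module.

\subsection{Bimodules}\label{SS:bimod}
Let $I\subset U$ be a primitive ideal and $R=U/I$. The Chevalley anti-involution $\sigma$ of $U$ that is the identity on $\h$ preserves $I$. So $R\cong R^{opp}$, and it is enough to study the injective dimension of $R$ on the right.

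Let $\HC_R$ be the category of finitely generated $U$-$R$-bimodules with locally finite adjoint action of $\g$. Equivalently, its objects are the finitely generated right $R$-modules with a compatible rational action of $G$. They have finite length, and the projective objects are the direct summands of the bimodules $V\otimes R$, see \cite{BG} and \cite[Kapitel 6]{Ja}.

For $B\in\HC_R$ let $B^*$ be the $G$-finite dual of $B$ with the actions $(ufr)(b)=f(\sigma(u)b\sigma(r))$. This defines a duality on $\HC_R$, compare \cite{Jo}. It commutes with translation functors on the left and preserves $\dim B^G$. The numbers $\dim(\theta B)^G$, where $\theta$ runs over compositions of translation functors, determine the composition factors of $B$. So the duality fixes all simple objects.

\subsection{Category $\OCat$}\label{SS:O}
We write $M^\vee$ for the usual dual of $M\in\OCat$. For dominant $\mu$ and $M\in\OCat$ with weights in $\mu+\Lambda$, let $\pi_\mu(M)\in\HC_{U_\mu}$ be the $\operatorname{ad}\g$-finite part of $\Hom_\C(\Delta(\mu),M)$. By \cite[Theorem 5.9]{BG}, $\pi_\mu$ is an exact quotient functor. It commutes with $V\otimes\bullet$, sends the projective module $\Delta(\mu)$ to $U_\mu$, and is an equivalence if $\mu$ is regular.

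From now on $\lambda$ is regular and dominant, with integral Weyl group $W_\lambda$ and set of simple reflections $S_\lambda$. The block $\OCat_\lambda$ has simple objects $L_x=L(x\lambda)$, Verma modules $\Delta_x$ and indecomposable projectives $P_x$, for $x\in W_\lambda$. Set $\Delta=\Delta_e=P_e$. For $s\in S_\lambda$ we have the exact self-adjoint wall-crossing functor $\theta_s$, which commutes with $\vee$. The block and these functors depend only on $(W_\lambda,S_\lambda)$, \cite{So}.

The block is the category of modules over a finite dimensional Koszul algebra $A$ of finite global dimension, and $\theta_s$ and $\vee$ have graded lifts, \cite{BGS,Str}. Let $K$ be the graded Grothendieck group. It is a free $\Z[v^{\pm1}]$-module, generated by $[\Delta]$ under the operators $\theta_s$. The duality acts on $K$ by fixing the classes $[L_x]$ and applying the involution $\overline{v}=v^{-1}$ to coefficients. We have $\theta_sL_x=0$ if $xs>x$. If $xs<x$, then
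\begin{equation}\label{eq:W}
[\theta_sL_x]=(v+v^{-1})[L_x]+\sum_{ys>y}\mu(x,y)[L_y].
\end{equation}
Here $\mu(x,y)=\dim\Ext^1(L_x,L_y)$ is the symmetrized function of \cite{KL}. In this case $\theta_sL_x$ is self-dual, has top and socle $L_x$, and has a semisimple middle layer.

The functor $F_s=\operatorname{Cone}(\operatorname{id}\rightarrow\theta_s)$ is an autoequivalence of $D^b(\OCat_\lambda)$. Suppose that $\lambda$ is integral, and let $J\subset S_\lambda$ generate the subgroup $W_J$ with longest element $w_J$. The parabolic category $\OCat^J_\lambda$ has standard objects $\Delta^J_x$ and costandard objects $\nabla^J_x$, where $x$ is minimal in $W_Jx$. Its object $\Delta^J=\Delta^J_e$ is projective. Let $F_{w_0}$ be the composition of the functors $F_s$ along a reduced word for the longest element $w_0$. By \cite[Section 4]{MS2}, a shift of $F_{w_0}^2$ is the Serre functor of $D^b(\OCat^J_\lambda)$. More precisely,
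\begin{equation}\label{eq:Serre}
F_{w_0}^2(P)\cong P^\vee[2\ell(w_J)]\quad\text{for every projective }P\in\OCat^J_\lambda .
\end{equation}

\subsection{Primitive ideals}\label{SS:prim}
Set $I_x=\Ann L_x$. We use the following classical facts, due to Duflo, Borho--Jantzen, Joseph and Vogan; see \cite[Kapitel 5--7, 15, 16]{Ja}.
\begin{enumerate}
\item[(P1)] The $I_x$ are all the primitive ideals with the central character of $\Delta$. They correspond to the left cells of $W_\lambda$. The largest is $I_e$ and the smallest is $\Ann\Delta$. If $I_x\subset I_y$ and $\theta_sL_x=0$, then $\theta_sL_y=0$.
\item[(P2)] The map $D\mapsto\Ann D$ is a bijection between the quotients of $\Delta$ and the ideals containing $\Ann\Delta$. The annihilators of the modules $\Delta^J$ are primitive. If $\g=\slf_n$ and $\lambda$ is integral, then $d\mapsto I_d$ is a bijection from the involutions in $W_\lambda$ to the ideals in (P1), and $\Delta/I_d\Delta$ has socle $L_d$.
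\item[(P3)] Let $\mu\in\lambda+\Lambda$ be dominant and let $T$ be the translation functor from $\lambda$ to $\mu$, with adjoint $T'$. Then $TT'$ is a direct sum of identity functors, $T\Delta=\Delta(\mu)$, and $\Ann TM$ depends only on $\Ann M$. The module $TL_x$ is simple if $xs<x$ for all $s\in S_\lambda$ fixing $\mu$, and is zero otherwise. The annihilators of these simple modules are all the primitive ideals containing $\Ann\Delta(\mu)$. Finally, $\pi_\mu(L_x)\neq0$ if and only if $sx<x$ for all $s\in S_\lambda$ fixing $\mu$.
\end{enumerate}

\subsection{Main results and corollaries}\label{SS:main}
\begin{Thm}\label{Thm:main}
Let $\g$ be simple. All primitive factors of $U$ are Gorenstein if and only if $\operatorname{rk}\g\leqslant2$ or $\g\cong\slf_4$. For any other $\g$, every regular integral central character has a primitive factor of infinite injective dimension.
\end{Thm}

The examples are found among the ideals $I_s$, $s\in S_\lambda$, which lie immediately below the maximal ideal $I_e$. We number the vertices of Coxeter graphs as in Bourbaki.

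\begin{Thm}\label{Thm:submax}
Let $\lambda$ be regular and dominant, let $s\in S_\lambda$, and let $\Gamma$ be the component of the Coxeter graph of $W_\lambda$ that contains $s$. The algebra $U/I_s$ is Gorenstein exactly in the following cases:
\begin{enumerate}
\item $\Gamma$ has at most two vertices or is of type $A_3$;
\item $\Gamma$ is of type $A_n$, $B_3$ or $D_4$, and $s$ is an end vertex;
\item $\Gamma$ is of type $B_n$ or $D_n$, and $s=s_1$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{Cor:min}
Let $\g$ be simple. The primitive ideals $I$ such that the associated variety of $I$ is the closure of the minimal orbit and $U/I$ is not Gorenstein are the ideals $I_s$, where $\lambda$ is regular, dominant and integral, and $(\g,s)$ is in the following list:
\begin{enumerate}
\item type $A_n$ with $n\geqslant4$, and $s\neq s_1,s_n$;
\item type $D_4$ and $s=s_2$, or type $D_n$ with $n\geqslant5$ and $s\neq s_1$;
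\item type $E_6$, $E_7$ or $E_8$, and any $s$.
\end{enumerate}
\end{Cor}

Now let $1\leqslant k\leqslant n/2$. The algebra of global differential operators on the Grassmannian $\Gr(k,n)$ is a quotient of $U(\slf_n)$. As we recall in \ref{SS:Gr}, its nonzero quotients are all primitive and form a chain
$$D(\Gr(k,n))=R_k\twoheadrightarrow R_{k-1}\twoheadrightarrow\dots\twoheadrightarrow R_0=\C .$$

\begin{Thm}\label{Thm:Gr}
The algebra $R_r$ is Gorenstein if and only if $r=0$, or $r=k$, or $n=2k$ and $r=k-1$.
\end{Thm}

\section{Proofs of the main theorems}\label{S:proof}
\subsection{Reduction to category $\OCat$}
Let $R=U/I$ be a primitive factor.

\begin{Lem}\label{Lem:inj}
An injective object $N$ of $\HC_R$ has injective dimension at most $\dim\g$ as a right $R$-module.
\end{Lem}
\begin{proof}
Let $\mathcal{M}$ be the category of all right $R$-modules with a compatible rational $G$-action. It is locally noetherian, and its noetherian objects form $\HC_R$. So the injective objects of $\HC_R$, and arbitrary direct sums of them, are injective in $\mathcal{M}$.

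The forgetful functor from $\mathcal{M}$ to right $R$-modules is exact and has the exact right adjoint $\Av(M)=\C[G]\otimes M$. Here an element is viewed as a map $f:G\rightarrow M$, and the actions are $(fr)(g)=f(g)\,g(r)$ and $(hf)(g)=f(gh)$. For $M=N$, replacing $f$ by $g\mapsto g^{-1}f(g)$ identifies $\Av(N)$ with the tensor product of the regular representation of $G$ and the object $N$. This is a direct sum of injective objects $V\otimes N$. Therefore
\begin{equation}\label{eq:van}
\Ext^i_R(E,N)=\Ext^i_{\mathcal{M}}(E,\Av(N))=0\quad\text{for all }E\in\mathcal{M},\ i>0.
\end{equation}

Let $M$ be any right $R$-module. Multiplication by $\C[G]$ commutes with $R$ and makes $\Av(M)$ a free $\C[G]$-module whose fiber at $1\in G$ is $M$. Since $G$ is smooth and affine, the residue field at $1$ has a resolution of length $\dim\g$ by finitely generated projective $\C[G]$-modules. Tensoring it with $\Av(M)$, we get a resolution of $M$ of the same length by direct summands of $R$-modules $\Av(M)^{\oplus m}$. By \eqref{eq:van}, $\Ext^i_R(M,N)=0$ for $i>\dim\g$.
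\end{proof}

\begin{Prop}\label{Prop:crit}
Let $\mu$ be dominant and let $D$ be a quotient of $\Delta(\mu)$ whose annihilator $I$ is primitive. Then $\pi_\mu(D)=R$ and $\pi_\mu(D^\vee)\cong R^*$. The algebra $R$ is Gorenstein if and only if $\pi_\mu(D^\vee)$ has finite projective dimension in $\HC_R$.
\end{Prop}
\begin{proof}
By exactness, $\pi_\mu(D)$ is a quotient of $U_\mu$, and the kernel of $U\rightarrow\pi_\mu(D)$ is $\Ann D$.

Next, $R$ is the only quotient $U/I'$ of $U_\mu$ with the same composition factors as $R$. Indeed, a minimal nonzero ideal of the prime ring $R$ has annihilator $I$ and is a composition factor of $U/I'$. So $I'\subset I$, and equality follows by comparing lengths.

The quotient functor $\pi_\mu$ sends $\Delta(\mu)^\vee$, the injective hull of $L(\mu)$, to the injective hull of $\pi_\mu(L(\mu))$, which is $U_\mu^*$. Hence $\pi_\mu(D^\vee)^*$ is a quotient of $U_\mu$. It has the same composition factors as $R$, so it equals $R$.

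By duality, it remains to show that $R$ is Gorenstein if and only if it has finite injective dimension in $\HC_R$. The ``if'' part follows from Lemma \ref{Lem:inj}. For the converse, resolve $B\in\HC_R$ by bimodules $V\otimes R$. They are free over $R$, so $\Ext^i_{\HC_R}(B,R)=\Ext^i_R(B,R)^G$. This vanishes when $i$ exceeds the injective dimension of $R$.
\end{proof}

If $D$ is simple, then $D^\vee\cong D$. So we recover the Gorenstein property of the quotients by maximal ideals.

Suppose now that $\mu=\lambda$ is regular. Let $\Cat(D)\subset\OCat_\lambda$ consist of the modules $M$ with $\pi_\lambda(M)\in\HC_R$. This subcategory is closed under finite direct sums, subquotients and the functors $\theta_s$. Its indecomposable projective objects are the indecomposable summands of the modules $\theta_{t_1}\cdots\theta_{t_m}D$, where $m\geqslant0$ and $t_i\in S_\lambda$. Call an object {\it perfect} if it has finite projective dimension in $\Cat(D)$. The functors $\theta_s$ preserve perfect objects, and if two terms of a short exact sequence in $\Cat(D)$ are perfect, then so is the third. Proposition \ref{Prop:crit} says that $R$ is Gorenstein if and only if $D^\vee$ is perfect.

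\subsection{A numerical obstruction}
Let $\chi:K\rightarrow\Z[v^{\pm1}]$ be the linear map with $\chi(P_x)=\delta_{x,e}$. A graded module $Q$ with $\Ext^\bullet_{\OCat}(Q,L_e)=0$ has $\chi(Q)=0$, because $P_e$ does not occur in its minimal projective resolution. Since $\theta_sL_e=0$, this applies to every summand of a module $\theta_sM$. Since $A$ is positively graded, $\chi$ takes a nonzero graded quotient of $\Delta$ to a polynomial with constant term $1$.

We call a nonzero rational function $p(v)$ {\it palindromic} if $\overline{p}=\pm v^mp$ for some $m\in\Z$. Such functions form a group under multiplication.

\begin{Prop}\label{Prop:pal}
Let $D$ be a graded quotient of $\Delta$ with primitive annihilator $I$. If $U/I$ is Gorenstein, then $\chi(D)$ is palindromic.
\end{Prop}
\begin{proof}
The linear maps $\chi$ and $M\mapsto\overline{\chi(M^\vee)}$ both vanish on all $\theta_sK$, so each is determined by its value on $\Delta$. Thus $\chi(M^\vee)=u\,\overline{\chi(M)}$ with $u=\chi(\Delta^\vee)$. Taking $M=\Delta^\vee$ gives $u\overline{u}=1$.

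The category $\Cat(D)$ consists of the modules over the quotient of $A$ by the common annihilator of the modules $\theta_{t_1}\cdots\theta_{t_m}D$. These modules are graded, so the annihilator is homogeneous. Hence the minimal projective resolution of $D^\vee$ in $\Cat(D)$ is graded. It is finite by Proposition \ref{Prop:crit}. An indecomposable summand of one of its terms is either a shift of $D$ or a summand of some $\theta_sM$. It follows that $\chi(D^\vee)$ is divisible by $\chi(D)$ in $\Z[v^{\pm1}]$.

So $\overline{\chi(D)}=f\chi(D)$ for some $f\in\Z[v^{\pm1}]$. Applying the involution again, we get $f\overline{f}=1$, and so $f=\pm v^m$.
\end{proof}

\subsection{Parabolic Verma modules}
In this subsection $\lambda$ is integral and $J\subset S_\lambda$.

\begin{Lem}\label{Lem:par}
Let $\mu$ and $T$ be as in {\rm (P3)}, where we allow $\mu=\lambda$. If $T\Delta^J\neq0$, then $R=U/\Ann T\Delta^J$ is Gorenstein.
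\end{Lem}
\begin{proof}
The ideal is primitive by (P2) and (P3). The module $P=T'T\Delta^J$ is projective in $\OCat^J_\lambda$. The terms of the bounded complex $TF_{w_0}^2(P)$ are summands of modules $V\otimes T\Delta^J$, so $\pi_\mu$ sends them to projective objects of $\HC_R$. By \eqref{eq:Serre}, the only cohomology of this complex is $TP^\vee$, a direct sum of copies of $(T\Delta^J)^\vee$. Now apply Proposition \ref{Prop:crit}.
\end{proof}

Set $w=w_Jw_0$, so that $\Delta^J_w=\nabla^J_w=L_w$. The next lemma is analogous to the Gorenstein property of the quotients of preprojective algebras by tilting ideals, \cite{BIRS}.

\begin{Lem}\label{Lem:hyp}
Suppose that $w^2=e$ and that $L_w$ is a submodule of $\Delta^J$ with $[\Delta^J:L_w]=1$. If the annihilator $I$ of $D=\Delta^J/L_w$ is primitive, then $U/I$ is Gorenstein.
\end{Lem}
\begin{proof}
If $x<xs$ are both minimal coset representatives, then the adjunction maps give the standard exact sequences
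$$0\rightarrow\Delta^J_x\rightarrow\theta_s\Delta^J_x\rightarrow\Delta^J_{xs}\rightarrow0,\qquad
0\rightarrow\nabla^J_{xs}\rightarrow\theta_s\nabla^J_{xs}\rightarrow\nabla^J_x\rightarrow0.$$
So $F_s\Delta^J_x\cong\Delta^J_{xs}$ and $F_s\nabla^J_{xs}\cong\nabla^J_x$.

Take a reduced word $w=t_1\cdots t_l$ and put $F=F_{t_l}\cdots F_{t_1}$. Since $w^2=e$, the word $t_l\cdots t_1$ is also reduced for $w$. All initial segments of both words are minimal coset representatives. Hence $F\Delta^J\cong L_w$ and $FL_w\cong\nabla^J_e$.

The equivalence $F$ turns the inclusion $L_w\rightarrow\Delta^J$ into a nonzero map $\nabla^J_e\rightarrow L_w$. Such a map is unique up to a scalar, so it is surjective with kernel $D^\vee$. Thus $FD\cong D^\vee[1]$. But $FD$ is a bounded complex of projective objects of $\Cat(D)$, so $D^\vee$ is perfect.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:submax}}\label{SS:submax}
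{\it Step 1: a rooted tree}. The top of the radical of $\Delta$ is $\bigoplus_{t\in S_\lambda}L_t$. So $\Delta$ has a graded quotient $D_s$ with $[D_s]=[L_e]+v[L_s]$. By (P2), the only proper ideals containing $\Ann D_s$ are itself and $I_e$. Since $\Ann D_s\subset I_s\neq I_e$, we have $\Ann D_s=I_s$.

Let $\mathcal{T}$ be the set of elements of $W_\lambda$ that have a unique reduced word, this word starting with $s$. We make $\mathcal{T}$ a tree with root $s$: the parent $x^-$ of $x$ is obtained by deleting the last letter. We also put $s^-=e$. By \cite[Proposition 3.8]{Lu}, $\mathcal{T}$ is the right cell of $s$, and the tree is its $W$-graph. The only element outside this cell that can occur in \eqref{eq:W} for $x\in\mathcal{T}$ is $e$. Thus, if $t$ is the last letter of $x\in\mathcal{T}$, then $\theta_{t'}L_x=0$ for $t'\neq t$, and
\begin{equation}\label{eq:tree}
[\theta_tL_x]=(v+v^{-1})[L_x]+[L_{x^-}]+\sum_{y\in\mathcal{T},\ y^-=x}[L_y].
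\end{equation}

Start at $x_1=s$ and move down the tree as long as there is exactly one child. We get a path $x_1,\dots,x_m$, where the number of children of $x_m$ is different from $1$. We will show that $U/I_s$ is Gorenstein if and only if
\begin{itemize}
\item[$(*)$] either $x_m$ is a leaf, or it has exactly two children and both are leaves.
\end{itemize}

{\it Step 2: necessity}. Define rational functions $a_x,c_x$ for $x\in\mathcal{T}$, starting from the leaves, by
$$a_x=\sum_{y^-=x}c_y,\qquad c_x=\frac{1}{v+v^{-1}-a_x}.$$
They are invariant under $v\mapsto v^{-1}$ and odd in $v$. If $x$ has $d_x$ children, then induction gives the expansion
\begin{equation}\label{eq:exp}
c_x=v+(d_x-1)v^3+\cdots.
\end{equation}

Since $\chi$ vanishes on the left hand side of \eqref{eq:tree}, induction from the leaves gives $\chi(L_x)=-c_x\chi(L_{x^-})$. Hence $\chi(D_s)=(1-vc_s)\chi(L_e)$. Suppose that $U/I_s$ is Gorenstein. Proposition \ref{Prop:pal} applies to both $D_s$ and $L_e$, so $1-vc_s$ is palindromic. In other words, $b_s=\pm v^j$ for some $j$, where
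$$b_x=\frac{1-v^{-1}c_x}{1-vc_x}=\frac{v-a_x}{v^{-1}-a_x}.$$

If $y$ is the only child of $x$, then $b_x=v^2b_y$. So $b_x$ is a power of $v$ up to sign also for $x=x_m$. Assume that this $x$ is not a leaf. Then $d_x\geqslant2$ and $b_x=(1-d_x)v^2+\cdots$. Therefore $d_x=2$ and $b_x=-v^2$, which means that
$$a_x=\frac{2v}{1+v^2}=2v-2v^3+\cdots.$$
By \eqref{eq:exp}, both children of $x$ are leaves.

{\it Step 3: sufficiency}. Let $t_i$ be the last letter of $x_i$ and put $E_i=\theta_{t_i}L_{x_i}$. Set $x_0=e$ and $N_0=D_s$. We construct perfect modules $N_1,\dots,N_m$ such that $N_i$ has top $L_{x_i}$ and radical $\bigoplus_{y^-=x_i}L_y$.

Suppose that $N_{i-1}$ has been constructed, where $1\leqslant i\leqslant m$. It has length two, with top $L_{x_{i-1}}$ and socle $L_{x_i}$. So $\theta_{t_i}N_{i-1}=E_i$, and $E_i$ is perfect. The adjunction map $N_{i-1}\rightarrow E_i$ is nonzero on the socle and hence injective. By \eqref{eq:tree}, its cokernel $N_i$ has the required properties. Since $E_i$ is self-dual, we also have exact sequences
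$$0\rightarrow N_i^\vee\rightarrow E_i\rightarrow N_{i-1}^\vee\rightarrow0.$$
So $D_s^\vee$ is perfect provided that $N_m^\vee$ is. If $x=x_m$ is a leaf, then $N_m=L_x$ is self-dual, and the proof is complete.

Let $x$ have two children $z=xt$ and $z'=xt'$, both leaves. The module $\theta_tN_m=\theta_tL_z$ is perfect and uniserial, with factors $L_z,L_x,L_z$. The adjunction map identifies $N_m/L_{z'}$ with its radical. The same holds with $z$ and $z'$ exchanged. Thus $N_m$ embeds into $\theta_tL_z\oplus\theta_{t'}L_{z'}$, and the cokernel $Q$ is perfect.

The module $Q$ has the submodule $L_x$ with quotient $L_z\oplus L_{z'}$, and this extension is nonsplit over each of the two summands. The module $N_m^\vee$ has the same description. As $\mu(x,z)=\mu(x,z')=1$, we get $N_m^\vee\cong Q$.

{\it Step 4: the list}. The elements of $\mathcal{T}$ are the walks in $\Gamma$ that start at $s$ and contain no side of a braid relation as a subword of consecutive letters.

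If $\Gamma$ has at most two vertices, then $\mathcal{T}$ is a path starting at the root. If $\Gamma$ is simply laced, then $\mathcal{T}$ is $\Gamma$ rooted at $s$. Here $(*)$ holds exactly for the ends of $A_n$ and $D_4$, the middle vertex of $A_3$, and the vertex $s_1$ of $D_n$.

Let $\Gamma$ be of type $B_n$ with $n\geqslant3$. For $s=s_j$ with $j<n$, the tree is a path with $2n-1$ vertices rooted at the $j$th one, so $(*)$ holds only for $j=1$. For $s=s_n$, we have $x_m=s_ns_{n-1}$, and two paths with $1$ and $n-2$ vertices hang below it. So $(*)$ holds only for $n=3$.

In type $F_4$ it is enough, by symmetry, to consider $s_1$ and $s_2$. For $s_1$, the child $s_1s_2s_3s_2$ of $x_m=s_1s_2s_3$ is not a leaf. For $s_2$, the child $s_2s_3$ of $x_m=s_2$ is not a leaf. This proves the theorem.

\subsection{Proof of Corollary \ref{Cor:min}}
Let the associated variety of $I$ be the closure of the minimal orbit. If $I$ is maximal, then $U/I$ is Gorenstein, so assume that it is not. A primitive ideal strictly containing $I$ has a strictly smaller associated variety, and therefore has finite codimension. So the central character of $I$ comes from a regular dominant integral $\lambda$. The module $\Delta/I\Delta$ is not simple, so it surjects onto some $D_s$. Then $I\subset I_s$, and equality holds because $I_s$ has infinite codimension.

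By \cite{BV}, the associated varieties of the primitive ideals with this central character are precisely the closures of the special orbits. The minimal orbit is special if and only if $\g$ is simply laced. All $I_s$ have the same associated variety, since the simple reflections lie in one two-sided cell. So the nonmaximal ideals in question are exactly the $I_s$ for simply laced $\g$, and it remains to apply Theorem \ref{Thm:submax}.

\subsection{Proof of Theorem \ref{Thm:Gr}}\label{SS:Gr}
Let $\g=\slf_n$ and $\lambda=\rho$, and let $J$ correspond to $X=\Gr(k,n)$. Then $D(X)=U/\Ann\Delta^J$, see \cite{BB}. Put $N=k(n-k)$ and $q=v^2$.

{\it Step 1: the structure of $\Delta^J$}. By \cite{BGS}, $\OCat^J_\lambda$ is the category of perverse sheaves on $X$ constructible for the Schubert stratification. The module $L_x$ corresponds to a Schubert variety $Z_x$ of codimension $\ell(x)$, and
\begin{equation}\label{eq:KL}
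[L_x]=\sum_y(-v)^{\ell(y)-\ell(x)}p_{y,x}(q^{-1})[\Delta^J_y].
\end{equation}
Here the coefficient of $q^j$ in $p_{y,x}(q)$ is the dimension of the local intersection cohomology of $Z_x$ in degree $2j$ along the cell $y$.

Let $E\subset\C^n$ be the subspace of dimension $n-k$ in the reference flag. For $0\leqslant i\leqslant k$, the Schubert variety $\{H\mid\dim(H\cap E)\geqslant i\}$ has codimension $i^2$. Its label $z_i$ is an involution exchanging two adjacent blocks of size $i$.

The pairs $(H',H)$ with $H'\subset H\cap E$ and $\dim H'=i$ form a resolution of $Z_{z_i}$, compare \cite{Ze}. Its fiber over a point with $\dim(H\cap E)=m$ is $\Gr(i,m)$. It is small, because $2i(m-i)<m^2-i^2$ for $m>i$. So on such a cell $p_{y,z_i}$ is the Gaussian binomial coefficient $\binom{m}{i}_q$. The identity
$$\sum_i(-1)^iq^{-i(i-1)/2}\binom{m}{i}_{q^{-1}}=\delta_{m,0}$$
and \eqref{eq:KL} now give
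$$[\Delta^J]=\sum_{i=0}^kv^i[L_{z_i}].$$

As $A$ is generated in degrees $0$ and $1$, the module $\Delta^J$ is uniserial. Let $D_r$ be its quotient of length $r+1$. By (P2), the nonzero quotients of $D(X)$ are the $k+1$ algebras $R_r=U/\Ann D_r$. The $k+1$ primitive ideals $I_{z_i}$ are distinct by (P2), so every $R_r$ is primitive.

{\it Step 2: sufficiency}. The case $r=0$ is trivial, and $r=k$ follows from Lemma \ref{Lem:par}. If $n=2k$, then $z_k=w_Jw_0$, and Lemma \ref{Lem:hyp} applies to $D_{k-1}$.

{\it Step 3: necessity}. Let $h_x(q)=\sum_yq^{N-\ell(y)}p_{y,x}(q)$ be the intersection cohomology Poincar\'e polynomial of $Z_x$. For minimal coset representatives $y<ys$ we have $[\theta_s\Delta^J_y]=v[\Delta^J_y]+[\Delta^J_{ys}]$. Hence $\chi(\Delta^J_y)=(-v)^{\ell(y)}\chi(\Delta^J)$. By \eqref{eq:KL} and Poincar\'e duality, $\chi(L_x)=(-v)^{\ell(x)}h_x(q)\chi(\Delta^J)$. It follows that
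$$f_r:=\frac{\chi(D_r)}{\chi(\Delta^J)}=1-\sum_{i=r+1}^k(-1)^iq^{i(i+1)/2}h_{z_i}(q).$$
The small resolution shows that $h_{z_i}=\binom{n-k}{i}_q\binom{n-i}{k-i}_q$. This polynomial has degree $N-i^2$, and all its coefficients up to that degree are positive.

Let $1\leqslant r<k$ and suppose that $R_r$ is Gorenstein. By Proposition \ref{Prop:pal}, applied to $D_r$ and to $\Delta^J$, the polynomial $f_r$ is palindromic. Its constant term is $1$ and its coefficient of $q$ is zero. So the coefficient next to its leading one is zero as well.

The $i$th summand in $f_r$ has degree $N-i(i-1)/2$. For $i=r+1$ this degree is at least $3$, and it exceeds the degrees of the later summands by at least $r+1\geqslant2$. So the two top coefficients of $f_r$ come from that summand alone, and $h_{z_{r+1}}$ has to be constant. Thus $k(n-k)=(r+1)^2$. Since $r+1\leqslant k\leqslant n-k$, we get $n=2k$ and $r=k-1$.

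\subsection{Proof of Theorem \ref{Thm:main}}
If $\operatorname{rk}\g\geqslant3$ and $\g\not\cong\slf_4$, then Theorem \ref{Thm:submax} shows that $U/I_{s_2}$ is not Gorenstein for any regular dominant integral $\lambda$.

Now let $\g$ be one of the remaining algebras. Let $\mu$ be dominant, and choose a regular dominant $\lambda\in\mu+\Lambda$. By (P3), a primitive ideal with the central character of $\Delta(\mu)$ is the annihilator of a nonzero quotient $TD$ of $\Delta(\mu)$, where $D=\Delta/I_x\Delta$ for some $x$. We write $R=U/\Ann TD$.

{\it Step 1: the extreme ideals}. If $I_x=\Ann\Delta$, then $R=U_\mu$ is Gorenstein, \cite{Le}. If $x=e$, then $TD$ is simple, so $R$ is Gorenstein. Let $x=s\in S_\lambda$. For singular $\mu$ the module $TD=TL_s$ is again simple. For regular $\mu$ we may take $\lambda=\mu$ and use Theorem \ref{Thm:submax}(1).

A Weyl group of rank at most two has no left cells besides those of $e$, the simple reflections and the longest element. So only the case when $\g=\slf_4$ and $\mu$ is integral is left.

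{\it Step 2: regular weights for $\slf_4$}. We abbreviate $s_is_j\cdots$ to $ij\cdots$. There are ten involutions in $W_\lambda$, and hence ten ideals $I_x$. Eight of them are the annihilators of the modules $\Delta^J$. These are covered by Lemma \ref{Lem:par} for all $\mu$. The ideal $I_2$ was treated in Step 1. It is not among the eight, since $\Delta^{\{1,3\}}$ has length three by \ref{SS:Gr}.

Consider $D=\Delta/I_{13}\Delta$. By (P1), $L_2$ is not a factor of $D$, so $D$ is a quotient of $\Delta^{\{2\}}=\Delta/\Delta_2$. The only nonconstant Kazhdan--Lusztig polynomials in this group are equal to $1+q$. They belong to the pairs $(y,2132)$ with $y\leqslant2$ and $(y,12321)$ with $y\leqslant13$. Therefore
$$[\Delta^{\{2\}}]=[L_e]+v[L_1]+v[L_3]+v^2[L_{13}]+v^3[L_{12321}].$$

The socle of $D$ is $L_{13}$, so the submodule $L_{12321}$ maps to zero in $D$. The factors $L_1$ and $L_3$ survive in $D$, because $\Delta_{13}\subset\Delta_1\cap\Delta_3$ and $[\Delta:L_{13}]=1$. Thus $D=\Delta^{\{2\}}/L_{12321}$, and $I_{13}$ is the tenth ideal. Since $12321=s_2w_0$ is an involution, Lemma \ref{Lem:hyp} settles the case of regular $\mu$.

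{\it Step 3: singular weights for $\slf_4$}. We keep $D=\Delta/I_{13}\Delta$. If $s_2$ fixes $\mu$, then $TD=0$. If the stabilizer of $\mu$ is generated by $s_1$ and $s_3$, then $TD$ is simple. By symmetry, we may assume that the stabilizer is $\{e,s_1\}$, so that $T'T=\theta_1$.

The adjunction map $D\rightarrow\theta_3D$ is nonzero on the socle and hence injective. Let $Q$ be its cokernel. At $v=1$, formula \eqref{eq:W} reads
\begin{align*}
[\theta_3L_3]&=2[L_3]+[L_e]+[L_{32}],\\
[\theta_3L_{13}]&=2[L_{13}]+[L_1]+[L_{132}]+[L_{321}].
\end{align*}
So the factors of $Q$ are $L_3,L_{32},L_{132},L_{321}$ and $L_{13}$. The functor $\theta_1$ kills the first three, and $\pi_\mu$ kills the fourth by (P3). As $\pi_\mu$ commutes with $\theta_1$, we get
\begin{equation}\label{eq:Q}
\pi_\mu(\theta_1Q)\cong\pi_\mu(\theta_1L_{13})\cong\pi_\mu(\theta_1Q^\vee).
\end{equation}

Set $M=\theta_1\theta_3D$. The functors $\theta_1$ and $\theta_3$ commute, so $M\cong\theta_1\theta_3L_{13}$ is self-dual, and also $M\cong\theta_3T'(TD)$. The latter shows that $\pi_\mu(M)$ is projective in $\HC_R$, as is $\pi_\mu(\theta_1D)$. Apply $\pi_\mu$ to the exact sequences
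$$0\rightarrow\theta_1D\rightarrow M\rightarrow\theta_1Q\rightarrow0,\qquad
0\rightarrow\theta_1Q^\vee\rightarrow M\rightarrow\theta_1D^\vee\rightarrow0,$$
and splice them using \eqref{eq:Q}. We see that $\pi_\mu(\theta_1D^\vee)$ has projective dimension at most two in $\HC_R$. Since $(TD)^\vee$ is a summand of $T\theta_1D^\vee$, the same bound holds for $\pi_\mu((TD)^\vee)$. By Proposition \ref{Prop:crit}, $R$ is Gorenstein. This completes the proof.

\section{Conjectural generalization}\label{S:conj}
Let $\lambda$ be regular and dominant, and let $D$ be a graded quotient of $\Delta$ with primitive annihilator $I$. Let $K(D)\subset K$ be the span of the classes of the graded projective objects of $\Cat(D)$. If $U/I$ is Gorenstein, then $[D^\vee]\in K(D)$. This is the only consequence of the Gorenstein property used in the proof of Proposition \ref{Prop:pal}. So the following statement holds for all the ideals in Theorems \ref{Thm:submax} and \ref{Thm:Gr}.

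\begin{Conj}
The algebra $U/I$ is Gorenstein if and only if $[D^\vee]\in K(D)$.
\end{Conj}

In the two families we have classified, the Gorenstein factors become rare as the rank grows. We expect this to be typical.

\begin{Conj}
Among the primitive factors of $U(\slf_n)$ with trivial central character, the proportion of Gorenstein ones tends to zero as $n\rightarrow\infty$.
\end{Conj}

\begin{thebibliography}{BIRS}
\bibitem[BV]{BV} D. Barbasch, D. Vogan, {\it Primitive ideals and orbital integrals in complex classical groups}, Math. Ann. 259 (1982), 153--199; {\it Primitive ideals and orbital integrals in complex exceptional groups}, J. Algebra 80 (1983), 350--382.
\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, W. Soergel, {\it Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.
\bibitem[BG]{BG} J. Bernstein, S. Gelfand, {\it Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980), 245--285.
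\bibitem[BB]{BB} W. Borho, J.-L. Brylinski, {\it Differential operators on homogeneous spaces. I}, Invent. Math. 69 (1982), 437--476.
\bibitem[BIRS]{BIRS} A. Buan, O. Iyama, I. Reiten, J. Scott, {\it Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compositio Math. 145 (2009), 1035--1079.
\bibitem[CM]{CM} K. Coulembier, V. Mazorchuk, {\it Some homological properties of category $\OCat$. IV}, arXiv:1509.04391.
\bibitem[HS]{HS} T. Hodges, S.P. Smith, {\it On the global dimension of certain primitive factors of the enveloping algebra of a semi-simple Lie algebra}, J. London Math. Soc. 32 (1985), 411--418.
\bibitem[Ja]{Ja} J.C. Jantzen, {\it Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.
\bibitem[Jo]{Jo} A. Joseph, {\it The Enright functor on the Bernstein--Gelfand--Gelfand category $\OCat$}, Invent. Math. 67 (1982), 423--445.
\bibitem[JS]{JS} A. Joseph, J.T. Stafford, {\it Modules of $\mathfrak{k}$-finite vectors over semi-simple Lie algebras}, Proc. London Math. Soc. 49 (1984), 361--384.
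\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, {\it Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979), 165--184.
\bibitem[Le]{Le} T. Levasseur, {\it Dimension injective des quotients primitifs minimaux de l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem[Lu]{Lu} G. Lusztig, {\it Some examples of square integrable representations of semisimple $p$-adic groups}, Trans. Amer. Math. Soc. 277 (1983), 623--653.
\bibitem[MS1]{MS1} V. Mazorchuk, C. Stroppel, {\it Categorification of (induced) cell modules and the rough structure of generalized Verma modules}, Adv. Math. 219 (2008), 1363--1426.
\bibitem[MS2]{MS2} V. Mazorchuk, C. Stroppel, {\it Projective-injective modules, Serre functors and symmetric algebras}, J. Reine Angew. Math. 616 (2008), 131--165.
\bibitem[So]{So} W. Soergel, {\it Kategorie $\OCat$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.
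\bibitem[Sta]{Sta} R. Stanley, {\it Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.
\bibitem[Str]{Str} C. Stroppel, {\it Category $\OCat$: gradings and translation functors}, J. Algebra 268 (2003), 301--326.
\bibitem[YZ1]{YZ1} A. Yekutieli, J.J. Zhang, {\it Rings with Auslander dualizing complexes}, J. Algebra 213 (1999), 1--51.
\bibitem[YZ2]{YZ2} A. Yekutieli, J.J. Zhang, {\it Dualizing complexes and tilting complexes over simple rings}, J. Algebra 256 (2002), 556--567.
\bibitem[Ze]{Ze} A. Zelevinsky, {\it Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl. 17 (1983), 142--144.
\end{thebibliography}
\end{document}
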